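\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[The whole spectrum in the large negative weight limit]{The whole spectrum of a sign-changing eigenproblem in the large negative weight limit}
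\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For eigenproblems with weight $b-tc$, where $c\ge0$, Kielty proved that the positive eigenvalues converge as $t\to\infty$ to those of a problem on the kernel of $c$. He asked in what sense the negative ones do. We answer this question under his hypotheses. Uniformly in the index, the spectrum is asymptotic to the union of the limiting spectrum and a background that shrinks like $1/t$. The limiting eigenvalues of either sign are limits of approximating ones, with multiplicity, and with convergence of eigenvectors in any Hilbert--Schmidt norm. For weights in a Schatten class, which covers the usual second and fourth order equations, subtracting the background from the eigenvalue distribution leaves the limiting distribution. Both operator ideals are optimal, and for general weights no such subtraction exists. We also find the exact rate of convergence of the positive eigenvalues.
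\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A sign-changing weight, such as the growth rate of a population in a partly hostile habitat, produces a positive and a negative sequence of eigenvalues. This paper follows both sequences as the weight is driven to $-\infty$ on part of the domain. The model problem is
\begin{equation}\label{eq:model}
-\Delta u=\lambda(b-tc)u\ \text{ on } O,\qquad u=0\ \text{ on }\partial O,
\end{equation}
where $c$ is positive on a subregion $\Omega'$ and vanishes on the remainder $\Omega$. Working in a Hilbert space setting, Kielty \cite[Theorem 2.3]{Kie} proved that each positive eigenvalue $\lambda_j^t$ increases, as $t\to\infty$, to the corresponding eigenvalue of
\begin{equation}\label{eq:modellim}
-\Delta u=\lambda bu\ \text{ on }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
By contrast, $\lambda_{-j}^t\to0$ for every fixed $j$. He asked whether the negative eigenvalues of \eqref{eq:model} approach those of \eqref{eq:modellim} in any sense. He singled out Sturm--Liouville problems, whose eigenvalue curves cannot cross \cite[Section 2, Discussion]{Kie}.

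We extend his theorem to the whole spectrum and make it quantitative. For Sturm--Liouville problems the answer is as follows. Each negative eigenpair of \eqref{eq:modellim} is the limit of eigenpairs $(\lambda^t_{-j(t)},u^t_{-j(t)})$ with a moving index, the eigenfunctions converging in $L^2$. Moreover, let $\sigma_n$ be the Dirichlet eigenvalues of $-u''=\sigma cu$ on $O$, and fix $\lambda<0$ outside the spectrum $\{\lambda_j\}$ of \eqref{eq:modellim}. Then
\[
\#\{j:\lambda_{-j}^t>\lambda\}-\#\{n:\sigma_n<|\lambda|t\}=\#\{j:\lambda_{-j}>\lambda\}
\]
for all $t$ outside a set of finite logarithmic measure. The first statement has a version for every problem in Kielty's framework. The second has a version for all the differential equations he considers, in every dimension, but has none in general.

Section \ref{sec:MR} states the results, Section \ref{sec:PDE} applies them to differential equations, and Section \ref{sec:Opt} shows that their hypotheses cannot be relaxed. The remaining sections contain the proofs.

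\subsection*{Motivation}
For $\lambda>0$ the term $\lambda tc$ is a high barrier, which expels eigenfunctions from $\Omega'$. For $\lambda<0$ it is a deep well. The well has many modes of its own, with eigenvalues near $-\sigma_n/t$, and these sweep through the negative axis as $t$ grows. The task is to find the modes of $\Omega$ within this background.

\subsection*{Literature}
The closest work is \cite{Kie}, a Neumann case of which appears in \cite{MPV}. The only convergence to the negative limiting spectrum proved in \cite{Kie} is for matrices.

The monotone convergence theorems of Kato \cite{Kato} and Simon \cite{Sim78} give strong resolvent convergence in large coupling limits, and Koke \cite{Koke} has recently treated indefinite perturbations. Strong resolvent convergence yields spectral concentration \cite[Chapter VIII]{Kato}, which is the first step in our proof of Theorem \ref{thm:Pairs}. By itself it neither selects individual eigenvectors nor counts eigenvalues. Curves that pause near a limiting level and then pass it were studied for Schr\"odinger operators by Gesztesy et al.\ \cite{GGH}.

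For semibounded problems with a definite weight, rates of convergence are given in \cite{BC,Gru,Ogn}, and in great generality by Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS}. Theorem \ref{thm:Rate} is an analogue for indefinite weights, with a leading term of the same variational type.

Three further ideas are borrowed. Hilbert--Schmidt norms are used as in the theory of generalized eigenfunctions \cite{Ber}. Removing a polynomial of degree $p-1$ to handle a perturbation of Schatten class $\Sch_p$ comes from higher order spectral shift theory \cite{PSS}. Our trace formula is a variant of the one of Helffer and Sj\"ostrand \cite{HS}.

\section{\textbf{Main Results}}\label{sec:MR}

\subsection*{Conditions on the forms}
Let $\ba,\bb,\bc$ be symmetric bilinear forms on a real separable Hilbert space $\HH$. Write $\ba(u)=\ba(u,u)$, and so on, and put
\[
\bb^t=\bb-t\bc,\qquad \K=\Ker(\bc).
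\]
As in \cite{Kie}, the triple $(\HH,\ba,\bb^t)$ stands for the problem of finding $\lambda\in\R$ and $u\in\HH\setminus\{0\}$ with $\ba(u,v)=\lambda\bb^t(u,v)$ for all $v\in\HH$. The limiting problem is $(\K,\ba,\bb)$. Throughout the paper we assume:

\medskip
\textbf{(H1):} $\ba$ is continuous, $\ba$ and $\bc$ are nonnegative, and $\ba+\bc$ is coercive.

\textbf{(H2):} $\bb$ and $\bc$ are weakly sequentially continuous on $\HH\times\HH$.
\medskip

\begin{rem}
These conditions cover both the ``fixed'' and the ``moving'' conditions of \cite{Kie}. In the first case $\ba$ is coercive. In the second, $\ba$ is coercive on the complement of its finite dimensional kernel, and that kernel meets $\K$ trivially. A sequence of unit vectors with $(\ba+\bc)(u_n)\to0$ would then accumulate at a unit vector of $\Ker(\ba)\cap\K$, and so (H1) holds.
\end{rem}

We use $\ba+\bc$ as the inner product $\langle\cdot,\cdot\rangle$. By (H2), $\bb$ and $\bc$ are represented by compact self-adjoint operators $B$ and $C$. The form $\ba$ is represented by $I-C$, so $m_0=\dim\Ker(\ba)$ is finite. Separability costs nothing, since vectors orthogonal to the ranges of $B$ and $C$ play no role. We say that $\bb$ is \emph{of class $\Sch_p$} if the eigenvalues of $B$ are $p$-summable. This property does not change under an equivalent inner product.

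For $t\ge t_0=\max\{1,2\|B\|\}$, list the nonzero eigenvalues of $(\HH,\ba,\bb^t)$, with multiplicity, as
\[
\dots\le\lambda^t_{-2}\le\lambda^t_{-1}<0<\lambda^t_1\le\lambda^t_2\le\cdots
\]
(see Lemma \ref{lem:Red}). List those of $(\K,\ba,\bb)$ as $\lambda_{\pm j}$ in the same way. An eigenvalue that does not exist is given the value $\pm\infty$. Let $\sigma_1\le\sigma_2\le\cdots$ be the positive eigenvalues of $(\HH,\ba,\bc)$. There are $r=\codim(\K)-m_0$ of them. Our measure of the coupling between $\K$ and $\K^\perp$ is
\[
\eta(t)=\sup\{|\bb(v,w)|:\ v\in\HH,\ w\in\K^\perp,\ \|v\|_t\le1,\ \|w\|_t\le1\},\qquad \|v\|_t^2=\ba(v)+t\bc(v).
\]

\subsection*{Convergence of Spectrum}
Put $\Lambda^t_j=\lambda_j$ for $j\ge1$. Let $\Lambda^t_{-1}\ge\Lambda^t_{-2}\ge\cdots$ be the list obtained by merging the numbers $\lambda_{-i}$ with the numbers $-\sigma_n/t$.

\begin{theorem}[Asymptotics of the whole spectrum]\label{thm:Whole}
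We have $\eta(t)\to0$ as $t\to\infty$. If $t\ge t_0$ and $2\eta(t)<1$, then
\begin{equation}\label{eq:whole}
\left|\frac1{\lambda^t_j}-\frac1{\Lambda^t_j}\right|\le2\eta(t)\left(1+\frac1{|\Lambda^t_j|}\right)\qquad\text{for every } j\in\mathbb Z\setminus\{0\}.
\end{equation}
For $j\ge1$ the function $t\mapsto1/\lambda^t_j$ is continuous and nonincreasing on $[t_0,\infty)$.
\end{theorem}

The case $j\ge1$ gives the convergence and blow-up statements of \cite[Theorem 2.3]{Kie}. The case $j\le-1$ shows that $t\lambda^t_{-j}\to-\sigma_j$ for each fixed $j\le r$, and that $\lambda^t_{-r-j}\to\lambda_{-j}$ if $r<\infty$. This sharpens \cite[Proposition 2.4]{Kie} and extends the negative part of the matrix result \cite[Proposition 4.1]{Kie}.

For positive eigenvalues the error can be found exactly. Let $0<\lambda<\infty$ be an eigenvalue of $(\K,\ba,\bb)$ with eigenspace $E$ of dimension $m$, say $\lambda=\lambda_j=\dots=\lambda_{j+m-1}$. For $s>0$ define a quadratic form on $E$ by
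\[
\E_s(u)=\sup_{v\in\HH\setminus\{0\}}\frac{\big(\ba(u,v)-\lambda\bb(u,v)\big)^2}{\ba(v)+s\bc(v)} .
\]
Let $\tau_1(t)\ge\dots\ge\tau_m(t)\ge0$ be the eigenvalues of $\E_{\lambda t}$ relative to $\bb$, which is positive definite on $E$.

\begin{theorem}[Exact rate for the positive spectrum]\label{thm:Rate}
As $t\to\infty$ we have $\tau_i(t)=O(\eta(t)^2)$ and
\[
\lambda-\lambda^t_{j+i-1}=\big(1+O(\eta(t))\big)\,\tau_i(t),\qquad i=1,\dots,m.
\]
\end{theorem}

The error is relative for each branch, even when the branches converge at different speeds. Since $s\E_s$ is nondecreasing in $s$, a branch that is not eventually constant converges no faster than $1/t$.

\subsection*{Convergence of Eigenpairs}
The next theorem applies to eigenvalues of both signs.

\begin{theorem}[Convergence of eigenpairs]\label{thm:Pairs}
\leavevmode

\noindent(i) Let $\lambda$ be an eigenvalue of $(\K,\ba,\bb)$ with eigenspace $E$ of dimension $m$. Let $J$ be a Hilbert--Schmidt operator from $\HH$ to a Hilbert space. For all large $t$ there are eigenpairs $(\nu^t_i,v^t_i)$ of $(\HH,\ba,\bb^t)$ and unit vectors $e^t_i\in E$, $i=1,\dots,m$, such that
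\[
\nu_i^t\to\lambda\quad\text{and}\quad\|J(v_i^t-e_i^t)\|\to0\qquad\text{as }t\to\infty .
\]
The $v_i^t$ are mutually $\ba$-orthogonal, and the Gram determinant of the $e_i^t$ is at least $(2m)^{-m}$.

\noindent(ii) Conversely, there is an injective Hilbert--Schmidt operator $J_0$ with the following property. Suppose $t_n\to\infty$ and $(\nu_n,v_n)$ is an eigenpair of $(\HH,\ba,\bb^{t_n})$. If $\nu_n\to\lambda\in\R\setminus\{0\}$ and $J_0v_n\to J_0v$ with $v\in\HH\setminus\{0\}$, then $(\lambda,v)$ is an eigenpair of $(\K,\ba,\bb)$.
\end{theorem}

When $m=1$ we may take $e_1^t$ independent of $t$ by adjusting signs. The vectors $v_i^t$ need not be bounded in $\HH$.

\subsection*{Counting Eigenvalues}
We now recover the limiting spectrum from eigenvalues alone. Given $\phi\in C_c^\infty(\R\setminus\{0\})$ and $0\le\eps\le1$, let $F^t(\eps)$ be the sum of $\phi$ over the eigenvalues of $(\HH,\ba,\eps\bb-t\bc)$. Thus
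\[
F^t(0)=\sum_n\phi(-\sigma_n/t),\qquad F^t(\eps)=\sum_{j\ne0}\phi\big(\lambda_j^{t/\eps}/\eps\big)\quad\text{for }\eps>0 .
\]
Call distinct nodes $\eps_1,\dots,\eps_p\in[0,1)$ \emph{admissible} if $\eps_i\|B\||x|<1$ for all $i$ and all $x\in\supp\phi$. Let $\ell_i=\prod_{k\ne i}(1-\eps_k)/(\eps_i-\eps_k)$ be the Lagrange weights for extrapolating from these nodes to $\eps=1$.

\begin{theorem}[Subtraction of the background]\label{thm:Count}
\leavevmode

\noindent(i) Suppose $\bb$ is of class $\Sch_1$, and $\lambda<0$ is not an eigenvalue of $(\K,\ba,\bb)$. Then
\[
\int_{t_0}^\infty\Big|\#\{j:\lambda^t_{-j}>\lambda\}-\#\{n:\sigma_n<|\lambda|t\}-\#\{j:\lambda_{-j}>\lambda\}\Big|\,\frac{dt}t<\infty .
\]
In particular, the integrand vanishes outside a set of finite logarithmic measure.

\noindent(ii) Suppose $\bb$ is of class $\Sch_p$ for an integer $p\ge1$. Then for every $\phi$ and all admissible nodes,
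\begin{equation}\label{eq:count}
\lim_{t\to\infty}\Big(\sum_{j\ne0}\phi(\lambda^t_j)-\sum_{i=1}^p\ell_iF^t(\eps_i)\Big)=\sum_{j\ne0}\phi(\lambda_j).
\end{equation}
\end{theorem}

For $p=1$ and $\eps_1=0$, formula \eqref{eq:count} says that $\sum_j\delta_{\lambda_j^t}-\sum_n\delta_{-\sigma_n/t}\to\sum_j\delta_{\lambda_j}$ as distributions on $\R\setminus\{0\}$. With positive nodes, it uses only the spectra of the approximating problem at $p+1$ values of the parameter.

\subsection*{Discussion}
1. Suppose $r=\infty$ and $\sigma_{n+1}/\sigma_n\to1$, as happens under a Weyl law. Then Theorem \ref{thm:Whole} shows that \emph{every} negative number is a limit of eigenvalues as $t\to\infty$. Closeness to the spectrum therefore cannot identify the numbers $\lambda_{-j}$, which is why Theorems \ref{thm:Pairs} and \ref{thm:Count} are needed.

2. Theorem \ref{thm:Whole} also explains how curves that never cross reflect the limiting spectrum. Between $\lambda_{-i-1}$ and $\lambda_{-i}$, the curve $\lambda^t_{-j}$ follows the hyperbola $-\sigma_{j-i}/t$. It moves to the next hyperbola on passing a simple limiting eigenvalue.

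3. Estimate \eqref{eq:whole} is optimal up to the constant. Fix $t\ge4$ and a small $\beta>0$. On $\R^2$ take $\ba(u)=|u|^2$, $\bb(u)=-u_1^2+2\beta u_1u_2$ and $\bc(u)=u_2^2/t$. Then $\Lambda^t_{-1}=\Lambda^t_{-2}=-1$ and $\eta(t)=\beta/\sqrt2$, while the reciprocal eigenvalues are $-1\pm\beta$.

\section{\textbf{Applications to Partial Differential Equations}}\label{sec:PDE}

\subsection{Setting}
Let $O\subset\R^d$ be a bounded Lipschitz domain and $\HH$ a closed subspace of $H^k(O)$. Let $\bb(u,v)=\int_Obuv\,dx$ with $b\in L^q(O)$, where
\[
q=1\ \text{ if } d<2k,\qquad q>1\ \text{ if } d=2k,\qquad q=d/2k\ \text{ if } d>2k .
\]
The forms $\ba$ and $\bc$ may be any that satisfy (H1) and (H2).

By \cite[Proposition 3.1]{Kie}, this setting includes the Dirichlet, Robin and Neumann Laplacians and Schr\"odinger operators ($k=1$), and the clamped and free Bi-Laplacians ($k=2$). In these examples $\bc(u,v)=\int_Ocuv\,dx$ with $0\le c\in L^q(O)$, and $\K$ consists of the functions in $\HH$ that vanish on $\{c>0\}$. It also includes dynamical boundary conditions, for which $b=1$ and $\bc(u,v)=\int_{\partial O}uv\,dS$. (For $d=2k$ the exponent $q=1$ is allowed in \cite{Kie}, but then $\bb$ need not be bounded.)

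\subsection{Convergence Results}
Here $H^s(O)$ denotes the space of restrictions to $O$ of elements of $H^s(\R^d)$.

\begin{prop}\label{prop:PDE}
In the above setting:

\noindent(i) For each $s<k-d/2$, Theorem \ref{thm:Pairs}(i) holds with $\|v_i^t-e_i^t\|_{H^s(O)}\to0$.

\noindent(ii) Formula \eqref{eq:count} holds for every integer $p>d/2k$. If $d<2k$, then the exact count in Theorem \ref{thm:Count}(i) holds as well.

\noindent(iii) For the Dirichlet Laplacian, with $b=c$ the indicator function of a ball in $O$, formula \eqref{eq:count} fails for every $p\le d/2$.

\noindent(iv) For problem \eqref{eq:model} with $O=(-1,1)$ and $c=\chi_{(0,1)}$, each positive limiting eigenpair $(\lambda_j,u)$ satisfies
\[
\lambda_j-\lambda_j^t\sim\frac{u'(0^-)^2}{\sqrt{\lambda_jt}\,\int_{-1}^0bu^2\,dx}.
\]
\end{prop}

Thus $L^2$-convergence of eigenfunctions and the exact count hold for Sturm--Liouville problems, and for the Bi-Laplacian when $d\le3$. We do not claim that the exponent in (i) is the best one for any particular equation.

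\section{\textbf{Optimality and an Invisible Eigenvalue}}\label{sec:Opt}

One would like Theorem \ref{thm:Pairs} to hold in the norm of $\HH$, and Theorem \ref{thm:Count} to hold under (H1) and (H2) alone. Both statements are false, and the ideals in the two theorems are exactly the right ones.

\begin{prop}[Optimality of the ideals]\label{prop:Opt}
Suppose $\ba$ is coercive.

\noindent(i) Let $J$ be compact but not Hilbert--Schmidt. Then there are a form $\bb$ of rank two, a form $\bc$, and a simple eigenpair $(-1,e_0)$ of $(\K,\ba,\bb)$ with the following property. No sequence of eigenpairs $(\nu_n,v_n)$ of $(\HH,\ba,\bb^{t_n})$ with $t_n\to\infty$ satisfies both $\nu_n\to-1$ and $Jv_n\to Je_0$.

\noindent(ii) Let $\bb$ be weakly continuous but not of class $\Sch_p$. Then there are $\bc$ and $\phi$ for which \eqref{eq:count} fails for every choice of $p$ nodes.
\end{prop}

Part (i) rules out even weak convergence of the eigenvectors in $\HH$. Part (ii) leaves open whether a different subtraction could work for all weights. The next example excludes this.

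\begin{prop}[An invisible eigenvalue]\label{prop:Inv}
There are diagonal forms $\bb,\widetilde\bb,\bc$ on $\ell^2$, with $\ba$ the standard inner product and with (H1) and (H2) satisfied, such that $(\K,\ba,\bb)$ has the eigenvalue $-1$ and $(\K,\ba,\widetilde\bb)$ has no eigenvalues, and yet
\[
\sum_j\phi(\lambda^t_j)-\sum_j\phi(\widetilde\lambda^t_j)\to0\quad\text{as }t\to\infty,\qquad\text{for every }\phi\in C_c^\infty(\R\setminus\{0\}).
\]
\end{prop}

Consequently, no fixed linear combination of sums $\sum_j\phi_i(\lambda_j^{R_it})$ and $\sum_n\phi_i(-\sigma_n/t)$ can distinguish these two limiting problems as $t\to\infty$.

\section{\textbf{Preliminary Lemmas}}

Let $P$ and $Q$ be the orthogonal projections onto $\K$ and $\K^\perp$. The eigenvalues of $(\K,\ba,\bb)$ are the reciprocals of the nonzero eigenvalues of $B_\K=PB|_\K$. On $\K^\perp$ the operator $C$ has the eigenvalues $1/(1+\sigma_n)$, together with $1$ repeated $m_0$ times.

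Write $\ind$ for the maximal dimension of a subspace on which a form, or a self-adjoint operator, is negative definite. We use two standard facts. First, if $X$ is invertible, then completing the square gives the Schur complement formula
\begin{equation}\label{eq:schur}
\ind\begin{pmatrix}X&Y\\Y^*&Z\end{pmatrix}=\ind X+\ind(Z-Y^*X^{-1}Y).
\end{equation}
Second, let $X_n\to X$ strongly with $\|X_n\|$ bounded. Then $X_nY\to XY$ in norm for compact $Y$, and in $\Sch_p$ for $Y\in\Sch_p$, as one sees by finite rank approximation of $Y$.

\begin{lemma}[Reduction Lemma]\label{lem:Red}
For $t\ge t_0$ let $S_t=(I-B/t)^{-1/2}$ and $T_t=S_t(B-tC)S_t$. Let $L(z)=I-zB+(zt-1)C$, the operator representing $\ba-z\bb^t$.

\noindent(i) The eigenpairs of $(\HH,\ba,\bb^t)$ are the pairs $(1/t+1/\mu,S_ty)$, where $(\mu,y)$ is an eigenpair of the compact self-adjoint operator $T_t$ with $\mu\ne0$. Orthogonal eigenvectors $y$ give $\ba$-orthogonal eigenvectors $S_ty$. The eigenvalue $1/t+1/\mu$ is positive exactly when $\mu$ is.

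\noindent(ii) For $x>0$,
\[
\ind(x\ba-\bb^t)=\#\{j\ge1:1/\lambda_j^t>x\},\qquad\ind(x\ba+\bb^t)=m_0+\#\{j\ge1:1/|\lambda_{-j}^t|>x\}.
\]
(iii) For nonreal $z$, on the complexification of $\HH$, we have $\|L(z)^{-1}\|\le2(|z|+1)/|\operatorname{Im}z|$.
\end{lemma}

\begin{proof}
Note that $\|S_t\|^2\le2$, and that expanding the right side gives
\begin{equation}\label{eq:factor}
L(z)=S_t^{-1}\big(I-(z-1/t)T_t\big)S_t^{-1}.
\end{equation}
This identifies the eigenpairs. If $\nu$ is the eigenvalue of $S_ty$, then $\ba(S_ty,S_ty')=\nu\langle T_ty,y'\rangle$, which gives the orthogonality.

By \eqref{eq:factor}, for real $\lambda$ the index of $L(\lambda)$ is the number of eigenvalues strictly between $1/t$ and $\lambda$. Since $L(0)\ge0$, there are none in $(0,1/t]$, which finishes (i). Zero is an eigenvalue of multiplicity $m_0$, so (ii) follows on taking $\lambda=\pm1/x$. Part (iii) follows from \eqref{eq:factor} and the bound $|1-w\mu|\ge|\operatorname{Im}w|/|w|$ for real $\mu$.
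\end{proof}

\begin{lemma}[Decoupling Lemma]\label{lem:Dec}
We have $\eta(t)\to0$ as $t\to\infty$, and $|\bb(u)-\bb(Pu)|\le2\eta(t)\|u\|_t^2$ for all $u\in\HH$.
\end{lemma}

\begin{proof}
Let $G=I+(t-1)C\ge I$. Then $\eta(t)=\|G^{-1/2}QBG^{-1/2}\|\le\|G^{-1/2}QB\|$. This tends to zero because $G^{-1/2}Q\to0$ strongly and $B$ is compact. Next, $\bb(u)-\bb(Pu)=\bb(u+Pu,Qu)$. Both $P$ and $Q$ commute with $G$, so they are contractions for $\|\cdot\|_t$, and the inequality follows.
\end{proof}

\begin{lemma}[Trace Class Lemma]\label{lem:Tr}
Let $C$ be a compact, nonnegative, injective operator, and let $V$ be self-adjoint and of trace class. Then
\[
\int_1^\infty\big|\ind(I+V-sC)-\ind(I-sC)\big|\,\frac{ds}s<\infty .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ project onto finitely many eigenvectors of $C$, and put $\Pi'=I-\Pi$. Choose $\Pi$ so that $W=2\Pi'|V|\Pi'$ has trace at most $1/2$. We have
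\[
\pm V\le|V|\le\widehat W:=2\Pi|V|\Pi+W .
\]
So both indices in the lemma lie between $\ind(I+\widehat W-sC)$ and $\ind(I-\widehat W-sC)$. These two operators commute with $\Pi$, and for large $s$ both are negative definite on $\Ran\Pi$. Hence for large $s$ the difference of indices is at most
\[
D(s)=\ind(I-W-sC)-\ind(I+W-sC),
\]
computed on $\Ran\Pi'$.

Let $W_n,C_n,D_n$ be the corresponding objects for the compression to the first $n$ vectors of an eigenbasis of $C$ in $\Ran\Pi'$. Let $s_l^-\le s_l^+$ be the ordered eigenvalues of $C_n^{-1/2}(I\mp W_n)C_n^{-1/2}$, respectively. Then $D_n(s)=\#\{l:s_l^-<s\le s_l^+\}$, and so
\[
\int_0^\infty D_n(s)\,\frac{ds}s=\sum_l\log\frac{s_l^+}{s_l^-}=\log\frac{\det(I+W_n)}{\det(I-W_n)}\le3\tr W .
\]
A finite index is attained on all large compressions, so $D_n(s)\to D(s)$ for each $s$. Fatou's lemma completes the proof.
\end{proof}

\section{\textbf{Proofs of Main Results}}

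\subsection*{Proof of Theorem \ref{thm:Whole}: Asymptotics of the whole spectrum}
Let $\delta=2\eta(t)<1$ and $\bb_0(u)=\bb(Pu)$. By Lemma \ref{lem:Dec},
\begin{equation}\label{eq:sandwich}
\bb_0-\delta\ba-(1+\delta)t\bc\ \le\ \bb^t\ \le\ \bb_0+\delta\ba-(1-\delta)t\bc .
\end{equation}
For $x,s>0$ the forms $x\ba\pm(\bb_0-s\bc)$ split along $\K\oplus\K^\perp$. Diagonalizing $B_\K$ and $C$ gives
\begin{align*}
\ind(x\ba+\bb_0-s\bc)&=m_0+\#\{i:1/|\lambda_{-i}|>x\}+\#\{n:s/\sigma_n>x\},\\
\ind(x\ba-\bb_0+s\bc)&=\#\{i:1/\lambda_i>x\}.
\end{align*}

Put $x_j=1/|\lambda^t_{-j}|$ and $X_j=1/|\Lambda^t_{-j}|$. Adding $x\ba$ to \eqref{eq:sandwich} and using Lemma \ref{lem:Red}(ii), we find
\[
\#\{j:(1-\delta)X_j>x+\delta\}\le\#\{j:x_j>x\}\le\#\{j:(1+\delta)X_j>x-\delta\}.
\]
The first inequality holds for $x>0$ and the second for $x>\delta$. Both sequences are nonincreasing, so $(1-\delta)X_j-\delta\le x_j\le(1+\delta)X_j+\delta$. This is \eqref{eq:whole} for negative indices.

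For positive indices, \eqref{eq:sandwich} gives $\ind(x\ba-\bb^t)\le\#\{i:1/\lambda_i>x-\delta\}$ when $x>\delta$. Restricting the form to $\K$ gives $\ind(x\ba-\bb^t)\ge\#\{i:1/\lambda_i>x\}$. Hence $0\le1/\lambda_j^t-1/\lambda_j\le\delta$.

Monotonicity holds because $x\ba-\bb^t$ increases with $t$. Finally, $1/\lambda_j^t=\mu_j/(1+\mu_j/t)$, where $\mu_j$ is the $j$th largest positive eigenvalue of $T_t$, or zero if there is none. This is continuous in $t$ because $T_t$ is norm continuous. \qed

\subsection*{Proof of Theorem \ref{thm:Rate}: Exact rate}
Write $\eta=\eta(t)$. For $u\in E$, the functional $f_u=\ba(u,\cdot)-\lambda\bb(u,\cdot)$ vanishes on $\K$ and equals $-\lambda\bb(u,\cdot)$ on $\K^\perp$. So the supremum defining $\E_s$ may be taken over $\K^\perp$. The norms $\|\cdot\|_{\lambda t}$ and $\|\cdot\|_t$ are equivalent uniformly in $t$, and therefore $\tau_i=O(\eta^2)$. If $\eta=0$ the claim follows from Theorem \ref{thm:Whole}, so assume $\eta>0$.

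Let $|\nu-\lambda|\le\eta$, with $t$ large. We compute the index of $\ba-\nu\bb^t$ on $E'\oplus\K^\perp\oplus E$, where $E'=\K\ominus E$. The blocks $E$ and $E'$ are not coupled. The $E'$ block is $I-\nu B_\K$, which has index $j-1$ and a uniformly bounded inverse. Also, for $w\in\K^\perp$,
\[
|\bb(w)|\le\eta\|w\|_t^2\qquad\text{and}\qquad\|PBw\|\le\eta\|w\|_t .
\]
After eliminating $E'$ by \eqref{eq:schur}, the $\K^\perp$ block therefore becomes
\[
\ba(w)+\nu t\bc(w)+O(\eta)\|w\|_t^2=(1+O(\eta))\|w\|_{\lambda t}^2 ,
\]
which is positive definite.

The $E$ block is $(\lambda-\nu)\bb(u)$, and its coupling to $\K^\perp$ is $(\nu/\lambda)f_u(w)$. Eliminating $\K^\perp$ leaves on $E$ the form
\[
(\lambda-\nu)\bb(u)-(1+O(\eta))\,\E_{\lambda t}(u),
\]
with the error uniform in $u$ and $\nu$. By Lemma \ref{lem:Red}(ii), there is $\delta=O(\eta)$ such that
\[
\#\{i:(1-\delta)\tau_i>\lambda-\nu\}\le\#\{l\ge1:\lambda_l^t<\nu\}-(j-1)\le\#\{i:(1+\delta)\tau_i>\lambda-\nu\}.
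\]
Take $\nu=\lambda-(1+\delta)\tau_i$ on the right, and let $\nu$ decrease to $\lambda-(1-\delta)\tau_i$ on the left. These values are allowed since $\tau_i=O(\eta^2)$. We obtain $(1-\delta)\tau_i\le\lambda-\lambda^t_{j+i-1}\le(1+\delta)\tau_i$. \qed

\subsection*{Proof of Theorem \ref{thm:Pairs}: Convergence of eigenpairs}
Part (i). Let $P_E$ be the orthogonal projection onto $E$. Note that $S_t\to I$ in norm.

\medskip
\textbf{Step 1: Concentration.} Let $e\in E$ and $g\in\HH$, and put $y_t=S_t^{-1}(e+g/t)$. Since $Ce=0$ and $PBe=e/\lambda$, we have
\[
y_t\to e\qquad\text{and}\qquad(T_t-1/\lambda)y_t\to QBe-Cg .
\]
Let $\Pi_t^\delta$ be the spectral projection of $T_t$ for $[1/\lambda-\delta,1/\lambda+\delta]$. The spectral theorem gives
\[
\limsup_{t\to\infty}\|e-\Pi_t^\delta e\|\le\|QBe-Cg\|/\delta .
\]
The range of $C$ is dense in $\K^\perp$, so $\Pi_t^\delta e\to e$ for each fixed $\delta>0$. Since $E$ is finite dimensional, we can choose $\delta(t)\to0$ so slowly that $\Pi_t=\Pi_t^{\delta(t)}$ satisfies $\Pi_te\to e$ for all $e\in E$.

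\medskip
\textbf{Step 2: The other directions.} Apply Lemma \ref{lem:Red}(i) to an orthonormal eigenbasis of $\Ran\Pi_t$. This gives finitely many $\ba$-orthogonal eigenvectors $u_l$, whose eigenvalues $\nu_l$ tend to $\lambda$ uniformly in $l$. For every $h\in\HH$,
\begin{equation}\label{eq:bessel}
\sum_l\langle u_l,h\rangle^2=\|\Pi_tS_th\|^2\le2\|h\|^2 .
\end{equation}
Testing $L(\nu_l)u_l=0$ against $k\in\K$ and against $g\in\HH$ gives
\[
\langle u_l,(I-\lambda B)k\rangle=(\nu_l-\lambda)\langle u_l,Bk\rangle,\qquad
\langle u_l,Cg\rangle=\frac{\nu_l\langle u_l,Bg\rangle-\langle u_l,g\rangle}{\nu_lt-1}.
\]
By \eqref{eq:bessel}, it follows that $\Pi_tS_th\to0$ whenever $h=(I-\lambda B)k$ or $h=Cg$. A vector is orthogonal to all such $h$ exactly when it lies in $E$, so these vectors span a dense subspace of $E^\perp$. Thus $\Pi_tS_t(I-P_E)\to0$ strongly. Since $J^*$ is Hilbert--Schmidt,
\[
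\rho^2:=\sum_l\|J(I-P_E)u_l\|^2=\|\Pi_tS_t(I-P_E)J^*\|_{\Sch_2}^2\to0 .
\]

\medskip
\textbf{Step 3: Selection.} Put $x_l=P_Eu_l$. By Step 1 and \eqref{eq:bessel}, $\sum_l\langle x_l,e\rangle^2\to1$ uniformly over unit vectors $e\in E$. In particular $\sum_l\|x_l\|^2\to m$.

Call $l$ \emph{good} if $x_l\ne0$ and $\|J(I-P_E)u_l\|^2\le\rho\|x_l\|^2$. The remaining indices contribute at most $\rho$ to $\sum_l\|x_l\|^2$. Hence for large $t$ and every unit vector $e\in E$, some good $l$ satisfies
\[
\langle x_l,e\rangle^2\ge\|x_l\|^2/(2m).
\]
Choose good indices $l_1,\dots,l_m$ in this way, each time taking $e$ orthogonal to the vectors $x_l$ already chosen. Set
\[
\nu_i^t=\nu_{l_i},\qquad v_i^t=u_{l_i}/\|x_{l_i}\|,\qquad e_i^t=x_{l_i}/\|x_{l_i}\| .
\]
Then $\|J(v_i^t-e_i^t)\|^2\le\rho\to0$. Each $e_i^t$ has squared distance at least $1/(2m)$ from the span of its predecessors, which gives the bound on the Gram determinant.

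\medskip
Part (ii). Let $(g_i)$ be an orthonormal basis of $\HH$ with $Cg_i=\gamma_ig_i$. Define
\[
J_0u=\big(2^{-i}\langle u,g_i\rangle,\ 2^{-i}\bb(u,g_i)\big)_i .
\]
This operator is injective and Hilbert--Schmidt. The eigenequation gives
\[
\langle v_n,g_i\rangle-\nu_n\bb(v_n,g_i)+(\nu_nt_n-1)\gamma_i\langle v_n,g_i\rangle=0 .
\]
The first two terms converge, and $|\nu_nt_n|\to\infty$. If $\gamma_i>0$ we get $\langle v,g_i\rangle=0$, and so $v\in\K$. If $\gamma_i=0$ we get $\ba(v,g_i)=\lambda\bb(v,g_i)$, and these $g_i$ form a basis of $\K$. \qed

\subsection*{Proof of Theorem \ref{thm:Count}: Subtraction of the background}
Part (i). Put $s=1+|\lambda|t$, so that $L(\lambda)=I-\lambda B-sC$. The $\K$ block $I-\lambda B_\K$ is invertible and has index $\#\{j:\lambda_{-j}>\lambda\}$. By Lemma \ref{lem:Red}(ii) and \eqref{eq:schur},
\[
m_0+\#\{j:\lambda^t_{-j}>\lambda\}=\#\{j:\lambda_{-j}>\lambda\}+\ind(I+V-sC)|_{\K^\perp},
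\]
where
\[
V=-\lambda QBQ-\lambda^2QB(I-\lambda B_\K)^{-1}PBQ
\]
is of trace class and independent of $t$. Also $\ind(I-sC)=m_0+\#\{n:\sigma_n<|\lambda|t\}$. Now apply Lemma \ref{lem:Tr} on $\K^\perp$.

\medskip
Part (ii). For a function $f$ on $[0,1]$, put $\D f=f(1)-\sum_i\ell_if(\eps_i)$. This functional annihilates polynomials of degree less than $p$. By Taylor's formula there is a bounded function $\kappa$ such that
\begin{equation}\label{eq:peano}
\D f=\int_0^1\kappa(\eps)f^{(p)}(\eps)\,d\eps\qquad\text{for }f\in C^p[0,1].
\end{equation}
We also have $\D(\eps^p)=\prod_i(1-\eps_i)>0$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\[
\Phi(x+iy)=\chi(y)\sum_{n=0}^p\frac{(-1)^ny^{2n}}{(2n)!}\phi^{(2n)}(x).
\]
Then $\Phi\in C_c^\infty(\mathbb C)$, $\Phi=\phi$ on $\R$, and $\Delta\Phi=O(|y|^{2p})$.

\medskip
\textbf{Step 1: A trace formula.} Let $L=I-z\eps B+(zt-1)C$ with $t\ge t_0$. We claim that
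\begin{equation}\label{eq:trace}
\D F^t=-\frac{(p-1)!}{2\pi}\int_0^1\!\!\int_{\mathbb C}\kappa(\eps)\,\Delta\Phi(z)\operatorname{Re}\tr\big[(zL^{-1}B)^p\big]\,dx\,dy\,d\eps .
\end{equation}
Lemma \ref{lem:Red}(iii), applied to $\eps B$, bounds the integrand by a constant times $\|B\|_{\Sch_p}^p$. The constant is independent of $t$, $\eps$, $B$ and $C$.

Suppose first that $\dim\HH<\infty$. By \eqref{eq:factor}, the zeros of the polynomial $z\mapsto\det L$ are the eigenvalues of $(\HH,\ba,\eps\bb-t\bc)$, with multiplicity. Since $\Delta\log|z|=2\pi\delta_0$,
\[
F^t(\eps)=\frac1{2\pi}\int_{\mathbb C}\Delta\Phi\,\log|\det L|\,dx\,dy .
\]
For nonreal $z$ we have $\partial_\eps\log\det L=-\tr(zL^{-1}B)$ and $\partial_\eps(zL^{-1}B)=(zL^{-1}B)^2$. Therefore
\[
\partial_\eps^p\log|\det L|=-(p-1)!\operatorname{Re}\tr\big[(zL^{-1}B)^p\big].
\]
Applying $\D$ under the integral and using \eqref{eq:peano} proves \eqref{eq:trace}.

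In general, compress $B$ and $C$ to the span of the first $n$ vectors of an orthonormal basis, and extend by zero. The compressions satisfy \eqref{eq:trace}, and they converge to $B$ in $\Sch_p$ and to $C$ in norm. So the right sides converge, by dominated convergence. The operators $T_t$ associated with each $\eps$ converge in norm, so their ordered positive and negative eigenvalues converge. The function $\mu\mapsto\phi(1/t+1/\mu)$ is continuous and vanishes near $0$, so the left sides converge too. This proves the claim.

\medskip
\textbf{Step 2: The limit.} Fix $\eps$ and a nonreal $z$, and let $G=I+(zt-1)C$. The inverse $G^{-1}$ is bounded uniformly in $t$, by Lemma \ref{lem:Red}(iii) with $B=0$. It tends strongly to $P$, as one checks on the eigenvectors of $C$. Hence $G^{-1}B\to PB$ in $\Sch_p$. The compact operator $PB$ has real spectrum, so $I-z\eps PB$ is invertible, and
\[
L^{-1}B=(I-z\eps G^{-1}B)^{-1}G^{-1}B\ \longrightarrow\ (I-z\eps PB)^{-1}PB\quad\text{in }\Sch_p .
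\]
The limit has range in $\K$, where it acts as $(I-z\eps B_\K)^{-1}B_\K$. The $p$th powers of these two operators therefore have the same trace.

By dominated convergence, the right side of \eqref{eq:trace} tends to the same expression with $(\HH,B,C)$ replaced by $(\K,B_\K,0)$. Step 1 identifies that expression as $\D F^\infty$, where $F^\infty(\eps)$ is the sum of $\phi$ over the eigenvalues of $(\K,\ba,\eps\bb)$. Every such eigenvalue $x$ satisfies $\eps\|B\||x|\ge1$. So admissibility gives $F^\infty(\eps_i)=0$, and $\D F^t\to F^\infty(1)$. This is \eqref{eq:count}. \qed

\section{\textbf{Proofs of Propositions \ref{prop:PDE}, \ref{prop:Opt} and \ref{prop:Inv}}}

\subsection*{Proof of Proposition \ref{prop:PDE}: Differential equations}
(i) By extension and restriction, the embedding $H^k(O)\to H^s(O)$ factors through the corresponding embedding on a torus. The latter has singular values comparable to $(1+|n|)^{s-k}$, $n\in\mathbb Z^d$. These are square summable when $s<k-d/2$, so we may take $J$ to be the embedding.

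(ii) Extend $b$ by zero, and let $Y=|b|^{1/2}(1-\Delta)^{-k/2}$ on $L^2(\R^d)$. A Sobolev extension operator gives $B=R^*Y^*\sgn(b)YR$ with $R$ bounded. So it suffices to show that $Y\in\Sch_{2p}$.

We use two bounds for operators $f(x)g(-i\nabla)$ \cite[Theorems 4.1 and 4.2]{Sim05}. Such an operator lies in $\Sch_\alpha$ if $f,g\in L^\alpha$ and $2\le\alpha<\infty$. It lies in weak $\Sch_\alpha$, and hence in every $\Sch_{\alpha'}$ with $\alpha'>\alpha$, if $f\in L^\alpha$, $g$ is in weak $L^\alpha$, and $2<\alpha<\infty$. If $d\le2k$, apply the first bound with $\alpha=2\min\{p,q\}>d/k$. If $d>2k$, apply the second with $\alpha=d/k<2p$. When $d<2k$ we may take $p=1$.

(iii) Here $\bb$ vanishes on $\K$, so the right side of \eqref{eq:count} is zero. Also $F^t(\eps)=f(t-\eps)$, where $f(s)=\sum_n\phi(-\sigma_n/s)$. Take $\phi\ge0$ nonzero and supported in $(-\infty,0)$. By the weighted Weyl law \cite{BS}, $\#\{n:\sigma_n<s\}$ is asymptotic to a positive multiple of $s^{d/2}$, and hence so is $f(s)$.

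Let $g(t)=\int_0^1\kappa(\eps)f(t-\eps)\,d\eps$. Since $\int\kappa=\D(\eps^p)/p!>0$, the function $g$ is also asymptotic to a positive multiple of $t^{d/2}$. If \eqref{eq:count} holds, then $g^{(p)}(t)=(-1)^p\D F^t\to0$, and so $g(t)=o(t^p)$. This forces $p>d/2$.

(iv) The eigenvalue $\lambda_j$ is simple. Integration by parts gives $\ba(u,v)-\lambda_j\bb(u,v)=u'(0^-)v(0)$. The minimum of $\ba(v)+s\bc(v)$ subject to $v(0)=1$ is $1+\sqrt s\coth\sqrt s$. Thus $\E_s(u)\sim u'(0^-)^2/\sqrt s$, and Theorem \ref{thm:Rate} applies. \qed

\subsection*{Proof of Proposition \ref{prop:Opt}: Optimality of the ideals}
In this proof we use $\ba$ as the inner product.

(i) Choose orthonormal vectors $e_0,e_1,\dots$ with $J^*Je_n=w_ne_n$, $w_n>0$ and $\sum w_n=\infty$. For $n\ge1$ put
\[
\delta_n=\frac{w_n}{w_1+\dots+w_n},\qquad f_n=\frac{\delta_n}{\sqrt{w_n}},\qquad\gamma_1=1,\qquad\gamma_{n+1}=\frac{\gamma_n}{1+\delta_n}.
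\]
By the Abel--Dini theorem, $\sum\delta_n=\infty$ and $\sum f_n^2<\infty$. In particular $\gamma_n\to0$. Writing $u_n=\ba(u,e_n)$, define
\[
\bb(u)=-u_0^2+2u_0\sum_{n\ge1}f_nu_n,\qquad\bc(u)=\sum_{n\ge1}\gamma_nu_n^2 .
\]
Then $(-1,e_0)$ is a simple eigenpair of the limiting problem.

Let $v$ be an eigenvector of $(\HH,\ba,\bb^t)$ with eigenvalue $\nu=-1/x$, where $0<x\le t$. The eigenequation gives $(t\gamma_n-x)v_n=f_nv_0$ for $n\ge1$. Choose $n$ with $t\gamma_{n+1}\le x\le t\gamma_n$. Then $|t\gamma_n-x|\le\delta_nx$, and so $\sqrt{w_n}\,|v_n|\ge|v_0|/x$. Hence
\[
\|J(v-e_0)\|^2\ge w_0(v_0-1)^2+\nu^2v_0^2 .
\]
This is bounded away from zero when $\nu$ is near $-1$.

(ii) The operator representing $\bb$ has a sequence of eigenvalues $\beta_n\to0$, all of one sign, with $\sum|\beta_n|^p=\infty$. Split the indices into consecutive finite blocks $I_k$ with $\sum_{I_k}|\beta_n|^p\ge1$. Let $\bc$ be represented by the operator that equals $1/k!$ on the eigenvectors of block $k$ and vanishes on the orthogonal complement of all the blocks.

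Let $M-2$ be the norm of $\bb$. Choose $\psi\in C_c^\infty(-M-1,-M+1)$ with $\psi(\mu)=(\mu+M)^p$ near $-M$, and put $\phi(x)=\psi(1/x)$. The right side of \eqref{eq:count} is then zero. For $t=Mk!$ with $k$ large, only block $k$ contributes to $F^t$, and
\[
F^t(\eps)=\sum_{n\in I_k}\psi(\eps\beta_n-M)=\eps^p\sum_{n\in I_k}\beta_n^p .
\]
Thus $|\D F^t|\ge\prod_i(1-\eps_i)>0$ along this sequence. \qed

\subsection*{Proof of Proposition \ref{prop:Inv}: An invisible eigenvalue}
We construct positive null sequences $\beta_n,\gamma_n$ and signs $s_n=\pm1$ such that
\begin{equation}\label{eq:goal}
\sum_ns_n\big[\psi(t\gamma_n+\beta_n)-\psi(t\gamma_n)\big]\to\psi(1)\quad\text{as }t\to\infty,\qquad\text{for all }\psi\in C_c^\infty(0,\infty).
\end{equation}
This suffices. Indeed, put
\[
\bc(u)=\sum_{n\ge1}\gamma_nu_n^2,\qquad\bb(u)=-u_0^2-\sum_{s_n=-1}\beta_nu_n^2,\qquad\widetilde\bb(u)=-\sum_{s_n=1}\beta_nu_n^2 .
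\]
Then $\K$ is the $u_0$-axis, the limiting spectra are as stated, and neither problem has a positive eigenvalue. The required limit is \eqref{eq:goal} with $\psi(x)=\phi(-1/x)$.

\medskip
\textbf{Step 1: Approximation.} Let $r_i(x)=(x-2^{-i})^{-1}-x^{-1}$. For $k\ge2$, the functions $r_i$ with $i>k$ span a dense subspace of $C[1/k,k]$. To see this, suppose a measure on $[1/k,k]$ annihilates them. Its Cauchy transform takes the same value at $0$ and at all these points $2^{-i}$, so it is constant off $[1/k,k]$. It vanishes at infinity, so all moments of the measure vanish, and the measure is zero.

Choose a finite sum $g_k=\sum_{i>k}q_{k,i}r_i$ that is uniformly within $1/k$, on $[1/k,k]$, of a continuous probability density supported in $[1-1/k,1+1/k]$. Then $\int\psi g_k\to\psi(1)$ for every $\psi\in C_c^\infty(0,\infty)$. Put $Q_k=\sum_i|q_{k,i}|$.

\medskip
\textbf{Step 2: Construction.} Choose $y_2<y_3<\cdots$ with $y_{k+1}-y_k\ge k(1+Q_k+Q_{k+1})$. For $k\ge3$, let $\theta_k$ be the piecewise linear hat function on $[y_{k-1},y_{k+1}]$ with $\theta_k(y_k)=1$. Then
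\[
\sum_k\theta_k=1\ \text{ on }[y_3,\infty),\qquad Q_k\operatorname{Lip}(\theta_k)\le1/(k-1).
\]
For each pair $(k,i)$, consider the nondecreasing function $\Theta_{k,i}(y)=|q_{k,i}|\int_{-\infty}^y\theta_k$. At each point $y$ where it first reaches a positive integer, create the triple
\[
(\beta,\gamma,s)=(2^{-i},\,e^{-y},\,\sgn q_{k,i}).
\]
Each $k$ creates finitely many triples, all with $\beta\le2^{-k}$ and $\gamma\le e^{-y_{k-1}}$. Enumerating the triples therefore gives null sequences $\beta_n$ and $\gamma_n$.

\medskip
\textbf{Step 3: Verification.} Let $\supp\psi\subset[1/R,R]$ with $R\ge1$. The triples created by any fixed $k$ contribute nothing to \eqref{eq:goal} once $t$ is large, so we may assume $2^{-k}\le1/(2R)$. For $i>k$ the function
\[
h_i(y)=\psi(te^{-y}+2^{-i})-\psi(te^{-y})
\]
is supported in the window $|y-\log t|\le\log(2R)$. It satisfies
\[
\int h_i\,dy=\int\psi r_i\,dx\qquad\text{and}\qquad\int|h_i'|\,dy\le2^{-i}\|\psi''\|_{L^1}.
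\]
The points chosen for $(k,i)$ have counting function $\lfloor\Theta_{k,i}\rfloor$. Integrating by parts, their contribution to \eqref{eq:goal} differs from $q_{k,i}\int\theta_kh_i\,dy$ by at most $\int|h_i'|\,dy$.

Now sum over $i$, and replace $\theta_k(y)$ by $\theta_k(\log t)$ in the window. The total contribution of $k$ is
\[
\theta_k(\log t)\int\psi g_k\,dx+O(2^{-k})+O(1/k),
\]
with constants depending only on $\psi$. For large $t$, at most three of the functions $\theta_k$ meet the window, and their indices tend to infinity with $t$. Their values at $\log t$ are nonnegative and sum to $1$. So \eqref{eq:goal} follows from Step 1. \qed

\end{document}
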